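\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\VK}{\mathfrak{M}_{\alpha,\beta,\gamma}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\RSK}{RSK}
\newcommand{\hRSK}{\widehat{\RSK}}

\title[RSK over an arbitrary alphabet]{Robinson-Schensted-Knuth algorithm\\ for infinite random words\\ over an arbitrary alphabet}
\author{Claude}
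\date{Autonomous unpublished manuscript}
\keywords{Robinson-Schensted-Knuth algorithm, jeu de taquin, Vershik-Kerov measures, Pitman transform, natural extension}
\subjclass[2020]{60C05 (Primary) 05E10, 37A05, 60K25 (Secondary)}

\begin{document}

\begin{abstract}
\'Sniady proved that an infinite i.i.d.\ word is determined by its $\RSK$ recording tableau if the alphabet is ordered in one particular way. We treat all alphabets. We show that (i)~up to null sets, no other order has this property; (ii)~in general the word is equivalent to its recording tableau together with an independent family of geometric, Bernoulli and Poisson variables attached to the \emph{inversions} of the alphabet; (iii)~for \emph{bi-infinite} words the hypothesis on the order disappears: for every alphabet, $\RSK$ is an isomorphism between the two-sided Bernoulli shift and the natural extension of jeu de taquin.
\end{abstract}

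\maketitle

\section{Introduction}

We first describe the results. Conventions and the exact form of the theorems that we quote are collected in Section~\ref{sec:prelim}.

\subsection{Random words and infinite Young tableaux}

An \emph{alphabet} is a linearly ordered set with a probability measure $\M$, in which each letter is declared to be either a \emph{row letter} or a \emph{column letter}. We assume that it is a Borel subset of the real line, with a Borel partition into the two types. After an increasing change of variable and the addition of null letters, we may take it to be $[0,1]$. Letters which are not atoms of $\M$ are called \emph{neutral}; almost surely they do not repeat, so their type is immaterial.

Let $\alpha_1\geq\alpha_2\geq\cdots$ be the masses of the row atoms, let $\beta_1\geq\beta_2\geq\cdots$ be the masses of the column atoms, and let $\gamma$ be the total mass of the non-atomic part $\M_0$ of $\M$. The triple $(\alpha,\beta,\gamma)$ is a point of the Thoma simplex, which parametrizes the indecomposable characters of the infinite symmetric group.

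The recording tableau $\RSK(w)$ of an infinite word $w=(w_1,w_2,\dots)$ belongs to the set $\TT$ of infinite Young tableaux. Kerov and Vershik \cite{KV86} showed that for an i.i.d.\ word its law is the Vershik-Kerov measure $\VK$. Erasing the first letter of the word (the shift $S$) corresponds to the jeu de taquin transformation $J$ of the tableau. Thus, for every alphabet, we have a factor map
\begin{equation}\label{eq:factor}
\RSK\colon \big([0,1]^\N,\M^\N,S\big)\longrightarrow\big(\TT,\VK,J\big).
\end{equation}
Its target does not depend on the order of the letters.

\subsection{$\RSK$ as an isomorphism}

Romik and \'Sniady \cite{RS15} proved that \eqref{eq:factor} is an isomorphism when $\M$ has no atoms. \'Sniady \cite{Sn14} proved the same for each point of the Thoma simplex and one specific alphabet, the \emph{jeu de taquin alphabet} $\JJ$. In it the row atoms come first, with weakly decreasing masses, then come the neutral letters, and finally the column atoms, with weakly increasing masses.

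For finitely many row letters with decreasing masses the result goes back to O'Connell \cite{OC03}, and Vershik and Tsilevich \cite{VT21} found another proof of that case. Lecouvey, Lesigne and Peign\'e \cite{LLP} extended it to other root systems, assuming that the drift lies in the Weyl chamber. Recently Romik and \'Sniady \cite{RS26} described the inverse map in the non-atomic case by means of jeu de taquin forests. In all these works the alphabet is sorted as in $\JJ$. Here we make no assumption on the order. For example, the atoms of both types may be dense in the support of $\M_0$.

\subsection{Inversions of an alphabet}\label{subsec:inversions}

We list all atoms as $a_1,a_2,\dots$ so that their masses satisfy $p_1\geq p_2\geq\cdots$. Row atoms of equal mass are listed from left to right, and column atoms of equal mass from right to left. Put $\A_k=[0,1]\setminus\{a_1,\dots,a_k\}$ and
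\[
B_k=\begin{cases}
\{x\in\A_k: x<a_k\}&\text{if $a_k$ is a row letter},\\
\{x\in\A_k: x>a_k\}&\text{if $a_k$ is a column letter}.
\end{cases}
\]
The pairs $\{a_k,x\}$ with $x\in B_k$ are the \emph{inversions} of the alphabet. They are the pairs which stand in the wrong order from the point of view of $\JJ$. Note that if $a_j\in B_k$ has the same type as $a_k$, then $p_j<p_k$.

\begin{theorem}[When $\RSK$ is an isomorphism]\label{thm:criterion}
The following conditions are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item the map \eqref{eq:factor} is an isomorphism;
\item $\M(B_k)=0$ for every $k$;
\item after removal of null sets, the alphabet with its order, types and measure is isomorphic to the jeu de taquin alphabet with parameters $(\alpha,\beta,\gamma)$.
\end{enumerate}
\end{theorem}

The implication (c)$\Rightarrow$(a) is \'Sniady's theorem. The converse is a consequence of the following exact description of what is lost.

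\subsection{What the recording tableau forgets}\label{subsec:defect}

Let $\nu_k$ be the law of a random finite multiset of letters of $B_k$, made of the following independent parts:
\begin{itemize}
\item an atom $a_j\in B_k$ of the same type as $a_k$ occurs $m$ times with probability $(1-p_j/p_k)(p_j/p_k)^m$, for $m=0,1,2,\dots$;
\item an atom $a_j\in B_k$ of the other type occurs once with probability $p_j/(p_j+p_k)$, and otherwise does not occur;
\item the neutral letters form a Poisson process on $B_k$ with intensity measure $\M_0/p_k$.
\end{itemize}
Let $(\mathbb{D},\nu)$ be the product of these probability spaces over all atoms $a_k$.

\begin{theorem}[Splitting of a random word]\label{thm:splitting}
For every alphabet there is a measurable map $\Delta\colon[0,1]^\N\to\mathbb{D}$, the \emph{defect}, such that
\[
(\RSK,\Delta)\colon\big([0,1]^\N,\M^\N\big)\longrightarrow\big(\TT,\VK\big)\times(\mathbb{D},\nu)
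\]
is an isomorphism of probability spaces. It turns the shift into a skew product
\[
(T,\bD)\mapsto\big(J(T),\,\Gamma_2(\bD,\Psi(T))\big),
\]
where $\Psi(T)$ encodes the asymptote of the jeu de taquin path of $T$ and $\Gamma_2$ is a measurable map.
\end{theorem}

The defect is constructed explicitly in Section~\ref{sec:sorting}. By the theorem, the conditional law of the word given its recording tableau is almost surely a copy of $\nu$.

\begin{corollary}[The best guess]\label{cor:guess}
The largest probability with which an i.i.d.\ word can be guessed exactly from its recording tableau equals
\[
\prod_k\Bigg[e^{-\M_0(B_k)/p_k}
\prod_{\substack{a_j\in B_k\\ \text{of the type of }a_k}}\Big(1-\frac{p_j}{p_k}\Big)
\prod_{\substack{a_j\in B_k\\ \text{of the other type}}}\Big(1+\frac{p_j}{p_k}\Big)^{-1}\Bigg].
\]
\end{corollary}

\subsection{Bi-infinite words}

For a word $w=(w_t)_{t\in\Z}$ we write $w_{>t}=(w_{t+1},w_{t+2},\dots)$ and define
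\[
\hRSK(w)=\big(\RSK(w_{>t})\big)_{t\in\Z}.
\]
Knowing $\hRSK(w)$ is the same as knowing the $\RSK$ shape of every finite factor $(w_s,\dots,w_t)$. This object lies in the \emph{natural extension} of jeu de taquin, that is, in the space
\[
\widehat{\TT}=\big\{(T_t)_{t\in\Z}: J(T_t)=T_{t+1}\text{ for all }t\big\}.
\]
We equip $\widehat\TT$ with the shift $\widehat J$ and with the unique measure $\widehat{\mathfrak M}_{\alpha,\beta,\gamma}$ under which every $T_t$ has law $\VK$.

\begin{theorem}[Two-sided $\RSK$ is always an isomorphism]\label{thm:twosided}
For every alphabet,
\[
\hRSK\colon\big([0,1]^\Z,\M^\Z,S\big)\longrightarrow\big(\widehat\TT,\widehat{\mathfrak M}_{\alpha,\beta,\gamma},\widehat J\big)
\]
is an isomorphism of dynamical systems.
\end{theorem}

The inverse is given by formula \eqref{eq:inverse}, with an explicit error bound. The theorem implies that two alphabets with the same Thoma parameters are related by a unique (mod $0$) isomorphism of two-sided Bernoulli shifts which preserves the shape of every finite factor. It also shows that the loss in Theorem~\ref{thm:splitting} is a boundary effect.

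\begin{corollary}[Letters far from the ends are recoverable]\label{cor:bulk}
For every alphabet, the recording tableau $Q(W_1,\dots,W_n)$ of an i.i.d.\ word satisfies
\[
\E\Big|W_m-\E\big(W_m\,\big|\,Q(W_1,\dots,W_n)\big)\Big|^2\longrightarrow0\qquad\text{as }\min(m,n-m)\to\infty .
\]
\end{corollary}

\subsection{Special case: one atom and a continuous part}

Let $\M$ be $\gamma$ times the Lebesgue measure plus a row atom of mass $1-\gamma$, where $0<\gamma<1$. If the atom sits at $0$, nothing is lost. If it sits at $1$, the recording tableau forgets exactly one Poisson process on $(0,1)$ of intensity $\gamma/(1-\gamma)$, and the best guess succeeds with probability $e^{-\gamma/(1-\gamma)}$.

\subsection{Special case: Pitman transform}

For two row letters $b<a$ the recording tableau is the Pitman transform \cite{Pit75} of a random walk. If $\M(b)<\M(a)$, the defect is the all-time extremum of the walk against its drift, and Theorem~\ref{thm:splitting} is classical.

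For finitely many row letters, both Theorem~\ref{thm:splitting} and Theorem~\ref{thm:twosided} can be obtained by iterating this example. Such iterations are well known, and we claim no novelty for that case. See \cite{OY02,BBO05} for the iterated transforms, \cite{Chh} for independent variables indexed by roots, \cite{DH} for a reconstruction theorem in an affine setting, and \cite{DV,BEMSS} for related maps and invariances in last passage percolation. The new points are the treatment of all three kinds of letters in an arbitrary order and, above all, the passage to infinitely many atoms. There one has to exclude that information escapes through an infinite composition of invertible maps.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} recalls what we need about $\RSK$.

In Section~\ref{sec:carrier} we move one atom across an interval of the alphabet without changing the recording tableau. The device is a version of the carrier of the box-ball system \cite{TM97,CKST,Kon}, whose relation to $\RSK$ was studied by Fukuda \cite{Fuk04}. For neutral letters it is Hammersley's process with sources and sinks \cite{CG05}, and the exchange of a row letter with a column letter is akin to Haiman's conversion \cite{Hai89}.

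In Section~\ref{sec:random} we run the carrier on random words, using the ideas of Burke \cite{Bur56} and Loynes \cite{Loy62} from queueing theory.

Sections~\ref{sec:sorting} and~\ref{sec:rearranging} contain the two limiting arguments, for one-sided and for two-sided words respectively. The main results are deduced in Section~\ref{sec:proofs}. \'Sniady's theorem is used as an input and is not reproved.

\section{Preliminaries: alphabets and recording tableaux}\label{sec:prelim}

\subsection{Orders and words}

As in \cite{Sn14}, we write $x<_r y$ if $x<y$ or if $x=y$ is a row letter, and $x<_c y$ if $x<y$ or if $x=y$ is a column letter. Exactly one of $x<_r y$ and $y<_c x$ holds. Rows of tableaux are $<_r$-increasing and columns are $<_c$-increasing. When $x$ is inserted into a row, it bumps the first entry $d$ with $x<_c d$. We write $P(w)$ and $Q(w)$ for the insertion and recording tableaux of a finite word. The first row is the lowest one.

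We keep the set $[0,1]$, the types and the measure $\M$ fixed, and vary the order. An order $\prec$ on $[0,1]$ is \emph{admissible} if it is pulled back from the real line by a Borel injection; it then defines an alphabet. A subscript, as in $\RSK_\prec$, indicates the order used. The symbol $<$ between real numbers, and limits of letters, refer to the usual structure of $[0,1]$. An \emph{i.i.d.\ word} has letters of law $\M$ unless stated otherwise. Statements that one random variable is a function of another are meant almost surely, with a measurable function.

\subsection{Standardization}

The \emph{standardization} of $w=(w_1,\dots,w_n)$ is the permutation $\pi$ such that, for $i<j$, we have $\pi_i<\pi_j$ if and only if $w_i<_r w_j$. Then $Q(w)=Q(\pi)$ by \cite[Lemma~3.3]{Sn14}. We use four classical properties, see \cite{Ful97,Sag01}:
\begin{itemize}
\item $Q(\pi)=P(\pi^{-1})$;
\item the insertion tableau of a concatenation $uv$ depends only on $P(u)$ and $P(v)$;
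\item $t$ lies in a higher row of $Q(\pi)$ than $t-1$ if and only if $\pi_{t-1}>\pi_t$;
\item replacing each $\pi_i$ by $n+1-\pi_i$ transposes $Q(\pi)$.
\end{itemize}
The \emph{dual alphabet} has the reversed order and the two types exchanged. By the last property, passing to it transposes all recording tableaux.

\begin{lemma}[Locality]\label{lem:local}
Consider two alphabets made of consecutive intervals $L,I,R$ and $L,I',R$ respectively. Let $u,v$ be words of the same length in these alphabets, such that $u_t=v_t$ whenever one of these two letters lies in $L\cup R$. If the subword of $u$ in $I$ and the subword of $v$ in $I'$ have the same recording tableau, then $Q(u)=Q(v)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the standardization of $u$. The word $\pi^{-1}$ is a concatenation of three words, which list the positions of the letters from $L$, from $I$ and from $R$. The insertion tableau of the middle word is the recording tableau of the subword in $I$, with its entries relabelled increasingly by the positions of that subword. For $v$ we get the same outer words and a middle word with the same insertion tableau. Hence $Q(u)=P(\pi^{-1})=Q(v)$.
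\end{proof}

\subsection{Results on infinite words}

\begin{fact}[{\cite[Theorem 2]{KV86}, see also \cite[Fact 3.1]{Sn14}}]\label{fact:KV}
For any alphabet, the recording tableau of an infinite i.i.d.\ word has law $\VK$.
\end{fact}

\begin{fact}[{\cite[Lemma 4.1]{Sn14}}]\label{fact:shift}
For any alphabet, $Q(w_2,\dots,w_n)$ is obtained from $Q(w_1,\dots,w_n)$ by one step of jeu de taquin. Consequently $J\circ\RSK=\RSK\circ S$.
\end{fact}

It follows that, for any alphabet, $\hRSK$ of a two-sided i.i.d.\ word has law $\widehat{\mathfrak M}_{\alpha,\beta,\gamma}$.

The alphabet $\JJ$ consists of the row letters $1<2<\cdots$ with masses $\alpha_1,\alpha_2,\dots$, followed by the interval $(0,1)$ with constant density $\gamma$, followed by the column letters $\cdots<-2<-1$, where $-i$ has mass $\beta_i$.

\begin{fact}[{\cite[Theorems 1.1, 1.3 and 1.5]{Sn14}}]\label{fact:Sniady}
There is a measurable map $\Psi\colon\TT\to\JJ$, read off from the asymptote of the jeu de taquin path, such that $\Psi(\RSK(Z))=Z_1$ almost surely for an i.i.d.\ word $Z$ in $\JJ$. Hence $\RSK$ is an isomorphism for this alphabet.
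\end{fact}

\subsection{Extracting atoms}\label{subsec:extract}

For a set $E$ of atoms, let $\prec_E$ be the following admissible order on $[0,1]$:
\begin{itemize}
\item first, the row atoms $a_j\in E$, by increasing index $j$;
\item then the letters outside $E$, in their usual order;
\item finally, the column atoms $a_j\in E$, by decreasing index $j$.
\end{itemize}
We write $\prec_k$ if $E=\{a_1,\dots,a_k\}$, and $\prec_\infty$ if $E$ contains all atoms. Thus $\prec_0$ is the original order.

Up to null sets, $([0,1],\prec_\infty)$ is the alphabet $\JJ$. Indeed, send the $i$-th row atom to $i$, the $i$-th column atom to $-i$, and a neutral letter $x$ to $\M_0([0,x])/\gamma$. Through this identification we regard $\Psi$ as a map into $[0,1]$.

We put $r_k=\sum_{j>k}p_j$. If there are only finitely many atoms, we set $p_k=0$ for the remaining indices $k$, and the corresponding steps in the constructions below do nothing.

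\section{The carrier}\label{sec:carrier}

\subsection{The local rule}

Let an alphabet consist of consecutive intervals $L,B,\{a\},R$, where $a$ is a row letter. We denote its order by $<$, and we denote by $<'$ the order in which these intervals are arranged as $L,\{a\},B,R$.

A \emph{load} is a finite $<_r$-increasing sequence $D$ of letters from $B$. Equivalently, it is a finite multiset in $B$ in which no column letter repeats. The \emph{carrier} takes a load $D$ and an input letter $x$, and returns an output letter and a new load, $\C(D,x)=(y,D')$, as follows.
\begin{itemize}
\item If $x\in L\cup R$, then $y=x$ and $D'=D$.
\item If $x\in B$, the first entry $d$ of $D$ with $x<_c d$ is replaced by $x$, and $y=d$. If there is no such entry, $x$ is appended to $D$, and $y=a$.
\item If $x=a$, the first entry $d$ of $D$ is removed, and $y=d$. If $D$ is empty, it stays empty, and $y=a$.
\end{itemize}

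If instead $a$ is a column letter and $B$ lies immediately to its right, we define loads and the carrier by passing to the dual alphabet. In this case $<'$ has $a$ immediately to the right of $B$. The lemmas below hold in both cases, and by duality it suffices to prove them for a row letter $a$.

\begin{lemma}[Reversibility]\label{lem:reverse}
The map $\C$ is a bijection. Its inverse is given by the same rule for the reversed order on $B$, with the types unchanged and loads read backwards.
\end{lemma}

\begin{proof}
Let $D=(d_1,\dots,d_m)$, and suppose that $x\in B$ replaces $y=d_i$. Whenever the neighbouring entries exist, we have $d_{i-1}<_r x$, and $x<_c d_i<_r d_{i+1}$ gives $x<d_{i+1}$. So $D'$ is a load. Moreover $x<_c y$, while $y<_r d_j$ for $j>i$. Thus $x$ is the last entry $d$ of $D'$ with $d<_c y$, and this is the entry which the reversed rule replaces by $y$.

If $x$ was appended, then $y=a$, and the reversed rule removes the last entry of $D'$, which is $x$. If $x=a$ and $y=d_1$, then no entry $d$ of $D'$ satisfies $d<_c y$, so the reversed rule puts $y$ in front of $D'$ and outputs $a$. The other cases are trivial. Hence the reversed rule is a left inverse of $\C$. By symmetry it is also a right inverse.
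\end{proof}

\begin{lemma}[Monotonicity in the load]\label{lem:attractive}
If $D\subseteq\tilde D$ as multisets and both loads receive the same input letter, then the new loads satisfy the same inclusion.
\end{lemma}

\begin{proof}
The rule removes the smallest entry lying in a certain set $U$, if there is such an entry, and then adds $x$ if $x\in B$. The set $U$ depends only on $x$. If nothing is removed from $\tilde D$, then nothing is removed from $D$. Otherwise let $\tilde d$ be removed from $\tilde D$. If $\tilde d$ occurs in $D$, it is also the entry removed from $D$. If it does not occur in $D$, then $D\subseteq\tilde D\setminus\{\tilde d\}$. In each case the inclusion persists.
\end{proof}

\subsection{The carrier preserves the recording tableau}

\begin{lemma}\label{lem:Q}
Let $D_0$ be any load, and let $\C(D_{t-1},x_t)=(y_t,D_t)$ for $t=1,\dots,n$. Then
\[
Q_{<'}(x_1,\dots,x_n)=Q_{<}(y_1,\dots,y_n).
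\]
\end{lemma}

\begin{proof}
Only finitely many letters are involved, so we may assume that $B$ is finite. For empty $B$ there is nothing to prove.

Suppose that $B=B'\sqcup B''$ with $B'<B''$, and split the load accordingly. The carrier for $B$ acts in the same way as the carrier for $B'$ followed by the carrier for $B''$. Indeed, an input from $B''$ passes the first carrier unchanged. An input from $B'\cup\{a\}$ either removes a letter of $B'$, which then passes the second carrier unchanged, or makes the first carrier output $a$. In the latter case the second carrier releases its first entry, or outputs $a$ if it is empty, exactly as the rule for $B$ prescribes. The successive orders are $(a,B',B'')$, $(B',a,B'')$ and $(B',B'',a)$.

By induction we may therefore assume that $B=\{b\}$. By Lemma~\ref{lem:local} we may also assume that $L=R=\emptyset$. The input is read with $a<'b$ and the output with $b<a$.

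\medskip
\emph{The case when $b$ is a row letter.}
At a given time, let $k$ be the size of the load. Let $m$ be the number of letters $b$ in the first row of the insertion tableau of the input, and let $m'$ be the number of letters $a$ in the first row of the insertion tableau of the output. We show by induction that $m=\min(k,m')$ and that the two tableaux always grow in the same row. Initially $m=m'=0$.
\begin{itemize}
\item If $x_t=b$, then $y_t=a$. Both tableaux grow in the first row, and $k,m,m'$ increase by one.
\item If $x_t=a$ and $m>0$, then $k,m'>0$ and $y_t=b$. Both tableaux grow in the second row, and $k,m,m'$ decrease by one.
\item If $x_t=a$ and $m=0$, the input tableau grows in the first row and $m$ stays $0$. If $k=0$, then $y_t=a$ and $k$ stays $0$. If $k>0$, then $m'=0$, $y_t=b$ and $m'$ stays $0$. Either way the output tableau grows in the first row.
\end{itemize}

\emph{The case when $b$ is a column letter.}
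The load is either empty or $(b)$, and the rule gives $y_t=x_{t-1}$ for $t\geq2$. In either order, a $2\times2$ square cannot be filled with the letters $a,b$, so both recording tableaux are hooks. A number $t\geq2$ lies in the first column of a hook tableau $Q(w)$ if and only if it lies higher than $t-1$, that is, if and only if $w_t<_c w_{t-1}$. For the input this condition reads $x_{t-1}=b$. For the output it reads $y_t=b$. These two conditions coincide.
\end{proof}

\section{The carrier on random words}\label{sec:random}

We keep the notation of Section~\ref{sec:carrier}. We call the passage from $<$ to $<'$ an \emph{allowed crossing} if $a$ is an atom, of mass $p$ say, and every atom in $B$ of the same type as $a$ has mass strictly smaller than $p$.

\subsection{The invariant load}

Define a measure $\omega$ on loads by giving the loads of length $m$, viewed as a subset of $B^m$, the measure $p^{-m}\M^{\otimes m}$. This measure factorizes over the multiplicities of the atoms and the set of neutral entries. Its total mass is
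\[
e^{\M_0(B)/p}\prod_{b\text{ of the type of }a}\Big(1-\frac{\M(b)}p\Big)^{-1}\prod_{b\text{ of the other type}}\Big(1+\frac{\M(b)}p\Big),
\]
where $b$ runs over the atoms in $B$. For an allowed crossing this is finite. Let $\nu_{a,B}$ be the normalization of $\omega$. For $a=a_k$ and $B=B_k$ it is the law $\nu_k$ from Section~\ref{subsec:defect}.

\begin{lemma}\label{lem:burke}
The bijection $\C$ sends $\nu_{a,B}\otimes\M$ to $\M\otimes\nu_{a,B}$.
\end{lemma}

\begin{proof}
Split the domain into countably many Borel pieces, according to the length of the load, the case of the rule, and the index of the replaced entry. Since $\C$ is a bijection, it suffices to check on each piece that it sends $\omega\otimes\M$ to $\M\otimes\omega$. On each piece $\C$ merely permutes coordinates, with two exceptions. When $x$ is appended, a coordinate equal to $a$ is created, which contributes a factor $p$, and the load grows by one entry, which contributes $p^{-1}$. When $a$ removes an entry, the opposite happens. In both cases the factors cancel.
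\end{proof}

\subsection{Crossing for two-sided words}

\begin{proposition}\label{prop:crossing}
Consider an allowed crossing and a two-sided i.i.d.\ word $Y$. There exist a two-sided i.i.d.\ word $X$ and loads $(D_t)_{t\in\Z}$, which are shift-equivariant functions of $Y$, such that for all $t$:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\C(D_{t-1},X_t)=(Y_t,D_t)$, and hence $\hRSK_{<'}(X)=\hRSK_<(Y)$;
\item $D_t$ has law $\nu_{a,B}$ and is independent of $X_{>t}$;
\item $(D_t,X_{>t})$ is a function of $Y_{>t}$;
\item almost surely, for all sufficiently negative $s$, the load $D_t$ is obtained by feeding $X_{s+1},\dots,X_t$ to an empty carrier. In particular $Y$ is a function of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start at time $s$ with a load $D_s$ of law $\nu_{a,B}$ and an independent i.i.d.\ input $X_{>s}$. By Lemma~\ref{lem:burke} and induction, for each $t\geq s$ the variables
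\[
Y_{s+1},\dots,Y_t,\ D_t,\ X_{t+1},X_{t+2},\dots
\]
are independent, the letters have law $\M$, and $D_t$ has law $\nu_{a,B}$. These processes are consistent as $s\to-\infty$. So they define a stationary process $(X_t,Y_t,D_t)_{t\in\Z}$ in which $X$ and $Y$ are i.i.d.\ words. It satisfies (b), and it satisfies (a) by Lemma~\ref{lem:Q}.

We claim that almost surely $D_t=\emptyset$ for infinitely many positive and infinitely many negative $t$. Let $G_N$ be the event that $D_t=\emptyset$ for some $t\geq N$, and let $\mathcal F_t$ be generated by the process up to time $t$. A run of $|D_t|$ inputs equal to $a$ empties the load, so
\[
\PP(G_N\mid\mathcal F_t)\geq p^{|D_t|}\qquad\text{for }t\geq N.
\]
By L\'evy's zero-one law, the left-hand side tends to the indicator of $G_N$ as $t\to\infty$. All $|D_t|$ have the same law, so $\liminf_t|D_t|<\infty$ almost surely. Therefore $\PP(G_N)=1$. Thus the probability of seeing no empty load in a window of length $n$ tends to $0$ as $n\to\infty$. By stationarity the claim holds for negative times too.

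Start a second carrier empty at time $s$ and feed it $X_{>s}$. By Lemma~\ref{lem:attractive}, its load is always contained in $D_t$. So the two loads agree from the first time $u\geq s$ at which $D_u=\emptyset$. This proves (d).

By Lemma~\ref{lem:reverse}, the same argument works backwards in time. For all sufficiently large $u$, the load $D_t$ is obtained by feeding $Y_u,Y_{u-1},\dots,Y_{t+1}$ to an empty reversed carrier. So $D_t$ is a function of $Y_{>t}$, the same function for all $t$. Finally, $(D_t,X_{t+1})=\C^{-1}(Y_{t+1},D_{t+1})$. This gives (c) and equivariance, and shows that the whole process can be defined from the given word $Y$.
\end{proof}

\section{Sorting the alphabet}\label{sec:sorting}

\subsection{The defect}

The passage from $\prec_{k-1}$ to $\prec_k$ moves $a_k$ across $B_k$, and it is an allowed crossing. Let $W=W^{(0)}$ be a two-sided i.i.d.\ word, and put $T_t=\RSK(W_{>t})$. For $k=1,2,\dots$ we apply Proposition~\ref{prop:crossing} to $Y=W^{(k-1)}$, and denote the resulting word and loads by $W^{(k)}$ and $D^k_t$. If $\C_k$ denotes the $k$-th carrier, then
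\begin{equation}\label{eq:step}
\C_k\big(D^k_{t-1},W^{(k)}_t\big)=\big(W^{(k-1)}_t,D^k_t\big),
\qquad
\RSK_{\prec_k}\big(W^{(k)}_{>t}\big)=T_t .
\end{equation}
By part (c) of the proposition, the sequence $\bD_t=(D^1_t,D^2_t,\dots)$ is a function of $W_{>t}$, the same for all $t$. This function is the \emph{defect}:
\[
\Delta(W_{>t})=\bD_t .
\]
By parts (b), (c) and induction on $k$,
\begin{equation}\label{eq:indep}
D^1_0,\ \dots,\ D^k_0,\ W^{(k)}_{>0}\quad\text{are independent},
\end{equation}
and $D_0^j$ has law $\nu_j$.

\subsection{The sorted word}

\begin{lemma}\label{lem:limit}
The limits $Z_t=\lim_k W^{(k)}_t$ exist almost surely and form an i.i.d.\ word. Moreover:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\E|W^{(k)}_t-Z_t|\leq 2r_k$;
\item for $j\leq k$, almost surely $Z_t=a_j$ if and only if $W^{(k)}_t=a_j$;
\item $\RSK_{\prec_\infty}(Z_{>t})=T_t$, and hence $Z_{t+1}=\Psi(T_t)$, almost surely.
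\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a_k$ is a row letter. The output of $\C_k$ is at least as large as its input, unless the input is $a_k$. The variables $W^{(k)}_t$ and $W^{(k-1)}_t$ have the same mean, so
\[
\E\big|W^{(k)}_t-W^{(k-1)}_t\big|=2\,\E\big(W^{(k)}_t-W^{(k-1)}_t\big)^+\leq2p_k .
\]
The case of a column letter is symmetric. Since $\sum_k p_k\leq1$, we obtain almost sure convergence and (a). All the words $W^{(k)}$ have law $\M^\Z$, hence so does $Z$.

The carriers with index larger than $j$ do not change the positions of the letter $a_j$. So the event $\{W^{(k)}_t=a_j\}$ is the same for all $k\geq j$, and it is contained in $\{Z_t=a_j\}$. Both events have probability $p_j$, which proves (b).

Fix a finite set of positions. Where $Z_t$ is an atom, (b) shows that $W^{(k)}_t=Z_t$ for large $k$. At the remaining positions, the letters $W^{(k)}_t$ belong to $\A_k$ and converge to distinct neutral letters. Hence, on these finitely many positions and for large $k$, the standardization of $W^{(k)}$ in the order $\prec_k$ equals that of $Z$ in the order $\prec_\infty$. Now (c) follows from \eqref{eq:step} and Fact~\ref{fact:Sniady}.
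\end{proof}

\subsection{Recovering the word}

The next lemma shows that nothing is lost in the limit $k\to\infty$. The reason is that a composition of any number of carriers acts on a single letter as a monotone function, and bounded monotone functions share a modulus of continuity in the mean.

\begin{lemma}\label{lem:recover}
For every $j\geq0$, the letter $W^{(j)}_1$ is a function of $(\bD_0,Z_1)$.
\end{lemma}

\begin{proof}
Let $g_i(x)$ be the output of $\C_i$ for the load $D^i_0$ and the input $x$. Then $g_i$ maps $\A_i$ into $\A_{i-1}$, and it is weakly increasing on $\A_i$. Indeed, if $a_i$ is a row letter, then
\[
g_i(x)=\min\Big(\{d\in D^i_0: x<_c d\}\cup\{a_i\}\Big)\qquad\text{for }x\in B_i,
\]
and $g_i$ fixes the other letters of $\A_i$, all of which are larger than $a_i$. The column case is the mirror image.

For $k>j$ put $f_k=g_{j+1}\circ\cdots\circ g_k$. This random function is determined by $D^{j+1}_0,\dots,D^k_0$. It is weakly increasing on $\A_k$, and in particular on the set of neutral letters. Put $X=W^{(k)}_1$. By \eqref{eq:step} we have $W^{(j)}_1=f_k(X)$. The pair $(X,Z_1)$ is a function of $W^{(k)}_{>0}$, so by \eqref{eq:indep} it is independent of $f_k$.

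By Lemma~\ref{lem:limit}(b), outside an event of probability at most $2r_k$, either $X=Z_1$ or both letters are neutral. We condition on $f_k$ and write
\[
|f_k(X)-f_k(Z_1)|=\int_0^1\big|\mathbf 1\{f_k(X)>s\}-\mathbf 1\{f_k(Z_1)>s\}\big|\,ds .
\]
For each $s$ there is a threshold $c$ such that $f_k\leq s$ on the neutral letters below $c$, and $f_k>s$ on the neutral letters above $c$. If $X$ and $Z_1$ are neutral, the integrand vanishes unless $c$ lies weakly between them. Given $\delta>0$, this forces $|X-Z_1|>\delta$ or $|Z_1-c|\leq\delta$. By Lemma~\ref{lem:limit}(a) and Markov's inequality,
\[
\E\big|W^{(j)}_1-f_k(Z_1)\big|\leq 2r_k+\frac{2r_k}{\delta}+\sup_c\M_0\big([c-\delta,c+\delta]\big).
\]
Let $k\to\infty$ and then $\delta\to0$. Since $\M_0$ has no atoms, we conclude that $f_k(Z_1)\to W^{(j)}_1$ in $L^1$. Each $f_k(Z_1)$ is a function of $(\bD_0,Z_1)$, hence so is the limit.
\end{proof}

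By \eqref{eq:step}, the load $D^j_1$ is a function of $D^j_0$ and $W^{(j)}_1$. So Lemma~\ref{lem:recover} provides a measurable map $\Gamma=(\Gamma_1,\Gamma_2)$ with $(W_1,\bD_1)=\Gamma(\bD_0,Z_1)$. By stationarity and Lemma~\ref{lem:limit}(c), almost surely
\begin{equation}\label{eq:Gamma}
(W_{t+1},\bD_{t+1})=\Gamma\big(\bD_t,\Psi(T_t)\big)\qquad\text{for all }t\in\Z .
\end{equation}

\section{Rearranging the alphabet}\label{sec:rearranging}

For two-sided words each single crossing is invertible, but this does not by itself allow us to invert infinitely many of them. We use a different argument. The set of positions occupied by a final segment of the alphabet turns out to depend on that segment in a Lipschitz way.

\subsection{Couplings which preserve all shapes}

\begin{lemma}\label{lem:interval}
Let $\prec$ and $\prec'$ be admissible orders which have the same consecutive intervals $L,I,R$, and which agree on $L$ and on $R$. Let $V$ be a two-sided i.i.d.\ word. On an extension of the probability space there is a two-sided i.i.d.\ word $V'$ such that
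\[
\hRSK_{\prec'}(V')=\hRSK_\prec(V),
\]
and $V'_t=V_t$ whenever one of these two letters lies outside $I$.
\end{lemma}

\begin{proof}
If $\M(I)=0$, take $V'=V$. Otherwise let $V^*$ be the word $V$ with all letters from $I$ replaced by a blank. Let $U$ be the subword of the letters from $I$, indexed by $\Z$ so that $U_1$ is the first one at a positive position. Then $U$ is i.i.d.\ with law $\M(\cdot\mid I)$ and is independent of $V^*$.

The alphabets $(I,\prec)$ and $(I,\prec')$ have the same Thoma parameters. By Facts~\ref{fact:KV} and~\ref{fact:shift}, $\hRSK_\prec(U)$ and $\hRSK_{\prec'}(U)$ therefore have the same law. Using fresh randomness, sample $U'$ from the conditional law of an i.i.d.\ word in $I$, given that its image under $\hRSK_{\prec'}$ equals $\hRSK_\prec(U)$. Then $U'$ has the law of $U$ and is independent of $V^*$.

Filling the blanks of $V^*$ with $U'$ gives an i.i.d.\ word $V'$. By Lemma~\ref{lem:local}, corresponding finite factors of $V$ and $V'$ have the same recording tableau.
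\end{proof}

\begin{lemma}[Final segments]\label{lem:segments}
Let $\prec$ and $\prec'$ be admissible orders, with final segments $A$ and $A'$ respectively. Let $V$ be a two-sided i.i.d.\ word. On an extension of the probability space there is a two-sided i.i.d.\ word $V'$ such that $\hRSK_{\prec'}(V')=\hRSK_\prec(V)$ and
\[
\PP\big(\mathbf 1_A(V_0)\neq\mathbf 1_{A'}(V'_0)\big)\leq\M(A\mathbin{\triangle}A').
\]
\end{lemma}

\begin{proof}
Consider two auxiliary orders, made of the following consecutive blocks, each block carrying its usual order:
\begin{align*}
\text{first order:}&\qquad (A\cup A')^c,\quad A'\setminus A,\quad A\setminus A',\quad A\cap A';\\
\text{second order:}&\qquad (A\cup A')^c,\quad A\setminus A',\quad A'\setminus A,\quad A\cap A'.
\end{align*}
We pass from $\prec$ to the first order by applying Lemma~\ref{lem:interval} to the interval $A$ and then to its complement. This does not change whether the letter at position $0$ belongs to $A$.

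Next we pass to the second order by applying the lemma to the interval $A\mathbin{\triangle}A'$. With probability $1-\M(A\mathbin{\triangle}A')$ the letter at position $0$ lies outside this interval. It is then unchanged, and it belongs to $A$ if and only if it belongs to $A'$.

Finally we pass to $\prec'$ by applying the lemma to $A'$ and to its complement. This does not change whether the letter at position $0$ belongs to $A'$.
\end{proof}

\subsection{Alphabets which are sorted in finitely many steps}

Let $K$ consist of $0$ and of all $k\geq1$ with $p_k>p_{k+1}$. Put $E_k=\{a_j:j>k\}$. If there are infinitely many atoms, then $K$ is infinite. Otherwise $K$ is finite and $E_{\max K}=\emptyset$.

\begin{lemma}\label{lem:tame}
For $k\in K$ there is a measurable map $G_k\colon\widehat\TT\to[0,1]^\Z$ such that every two-sided i.i.d.\ word $V$ satisfies, almost surely,
\[
V=G_k\big(\hRSK_{\prec_{E_k}}(V)\big).
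\]
\end{lemma}

\begin{proof}
Add $a_1,\dots,a_k$ to the set $E_k$, one at a time. Each step moves a single atom $a_i$ across an interval, and after $k$ steps the order is $\prec_\infty$. An atom of the same type which is crossed by $a_i$ lies in $B_i$ or in $E_k$. In both cases its mass is smaller than $p_i$, because $p_{k+1}<p_k\leq p_i$. So all $k$ crossings are allowed.

Let $(T_t)=\hRSK_{\prec_{E_k}}(V)$. Applying Proposition~\ref{prop:crossing} $k$ times, we obtain an i.i.d.\ word $Z$ with $\hRSK_{\prec_\infty}(Z)=(T_t)$. By Fact~\ref{fact:Sniady}, $Z_{t+1}=\Psi(T_t)$ for all $t$. By Proposition~\ref{prop:crossing}(d), $V$ is recovered by passing $Z$ through the $k$ carriers in the reverse order, each started empty in the remote past. This recipe defines $G_k$.
\end{proof}

\subsection{The approximation}

For a set $E$ of atoms define $\phi_E\colon[0,1]\to[0,1]$ as follows. It sends the row atoms in $E$ to $0$ and the column atoms in $E$ to $1$, and it fixes all other letters. It is weakly increasing from $\prec_E$ to the usual order. For $k\in K$ and $\bT\in\widehat\TT$ put
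\[
H_k(\bT)=\phi_{E_k}\big(G_k(\bT)_0\big).
\]

\begin{proposition}\label{prop:approx}
Let $k\in K$ and $E\subseteq E_k$. Let $V$ be a two-sided i.i.d.\ word and $\bT=\hRSK_{\prec_E}(V)$. Then
\[
\E\big|\phi_E(V_0)-H_k(\bT)\big|\leq\M(E_k\setminus E).
\]
\end{proposition}

\begin{proof}
Fix $c\in(0,1)$. The sets $A=\{\phi_E>c\}$ and $A'=\{\phi_{E_k}>c\}$ are final segments for $\prec_E$ and $\prec_{E_k}$ respectively, and $A\mathbin{\triangle}A'\subseteq E_k\setminus E$. Let $V'$ be the word given by Lemma~\ref{lem:segments}. Although its construction depends on $c$, Lemma~\ref{lem:tame} shows that $V'=G_k(\bT)$ almost surely. Therefore
\[
\PP\Big(\mathbf 1\{\phi_E(V_0)>c\}\neq\mathbf 1\{H_k(\bT)>c\}\Big)\leq\M(E_k\setminus E).
\]
Integrating over $c$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{One-sided words}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
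We use the notation of Section~\ref{sec:sorting}. By \eqref{eq:step}, the tableau $T_0$ is a function of $W^{(k)}_{>0}$ for every $k$. So \eqref{eq:indep} shows that $T_0,D^1_0,D^2_0,\dots$ are independent. Together with Fact~\ref{fact:KV}, this shows that $(\RSK,\Delta)$ sends $\M^\N$ to $\VK\otimes\nu$.

Since $T_t=J^t(T_0)$ for $t\geq0$, iterating \eqref{eq:Gamma} expresses $W_1,W_2,\dots$ as functions of $(T_0,\bD_0)$. A measure-preserving map with an almost everywhere defined measurable left inverse is an isomorphism. The formula for the shift is the second component of \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (a). Then the defect is a function of the recording tableau. By Theorem~\ref{thm:splitting} it is also independent of that tableau, so it is almost surely constant. The law $\nu_k$ is a point mass only if $\M(B_k)=0$, and (b) follows.

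Assume (b). Outside the null set $\bigcup_k B_k$, the original order coincides with $\prec_\infty$. By Section~\ref{subsec:extract} this gives (c).

The implication (c)$\Rightarrow$(a) is Fact~\ref{fact:Sniady}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:guess}]
By Theorem~\ref{thm:splitting}, guessing the word from its tableau is the same as guessing the defect, which is independent of the tableau. So the optimal success probability is the largest mass of a single point under $\nu$. All ratios $p_j/p_k$ in the definition of $\nu_k$ are at most $1$, so the empty multiset is a most likely value of $\nu_k$. The answer is therefore $\prod_k\nu_k(\{\emptyset\})$, which is the stated product.
\end{proof}

\subsection{Two-sided words}

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
By Facts~\ref{fact:KV} and~\ref{fact:shift}, $\hRSK$ is a factor map. Let $W$ be a two-sided i.i.d.\ word and $\bT=\hRSK(W)$. Proposition~\ref{prop:approx} with $E=\emptyset$ gives
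\begin{equation}\label{eq:rate}
\E\big|W_0-H_k(\bT)\big|\leq r_k\qquad\text{for all }k\in K .
\end{equation}
Since $\inf_{k\in K}r_k=0$, the letter $W_0$ is a function of $\bT$. By stationarity the same holds for every $W_t$. Hence $\hRSK$ is an isomorphism.

The approximation also converges almost surely. Let $k<l$ be elements of $K$. Apply Proposition~\ref{prop:approx} with $E=E_l$ and use Lemma~\ref{lem:tame} for the index $l$. As the law of $\bT$ does not depend on the order of the alphabet, we get
\[
\E|H_l(\bT)-H_k(\bT)|\leq r_k-r_l .
\]
These bounds are summable over consecutive elements of $K$. Together with \eqref{eq:rate}, this gives the inversion formula
\begin{equation}\label{eq:inverse}
W_t=\lim_{k\in K}H_k\big(\widehat J^{\,t}\,\bT\big)\qquad\text{almost surely, for all }t\in\Z .
\end{equation}
If $K$ is finite, the limit means the value at $k=\max K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bulk}]
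Let $\mathcal G_N$ be the $\sigma$-algebra generated by the shapes of all factors of $(W_{-N},\dots,W_N)$. By Theorem~\ref{thm:twosided}, $W_0$ is measurable with respect to $\bigvee_N\mathcal G_N$, modulo null sets. Hence $\E(W_0\mid\mathcal G_N)\to W_0$ in $L^2$.

By Fact~\ref{fact:shift}, the tableau $Q(W_1,\dots,W_n)$ determines the shapes of all factors of $(W_1,\dots,W_n)$. If $\min(m,n-m)>N$, stationarity therefore bounds the quantity in the corollary by $\E|W_0-\E(W_0\mid\mathcal G_N)|^2$.
\end{proof}

\end{document}
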